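\documentclass[a4paper]{article}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\res}{\mathrm{res}}
\newcommand{\pardeg}{\mathrm{par\,deg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bmm}{\mathbf{m}}

\title{Gromov ellipticity of moduli spaces of logarithmic connections\\
and the Oka property of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that character varieties of punctured Riemann surfaces with generic semisimple local monodromies are Oka manifolds, in every rank and every genus. When the determinant is fixed, each of them is biholomorphic to a moduli space of logarithmic connections which is algebraically elliptic in the sense of Gromov. We also prove that the moduli space of trace-free Higgs bundles with fixed determinant and coprime rank and degree is algebraically elliptic.
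\end{abstract}

\section{Introduction}

Let $C$ be a connected smooth complex projective curve of genus $g$ with distinct marked points $t_1,\ldots,t_n$, where $n\geq 1$. We ask whether the moduli spaces of local systems on $C\setminus\{t_1,\ldots,t_n\}$ are Oka manifolds. A complex manifold $X$ is \emph{Oka} if every holomorphic map to $X$ from a neighborhood of a compact convex set $K\subset\C^k$ is a uniform limit on $K$ of entire maps $\C^k\to X$. This is equivalent to the Oka principle, with approximation and interpolation, for maps from Stein manifolds to $X$ \cite{Fo}. The basic sufficient condition is Gromov's ellipticity \cite{Gr}, which we recall in section 4.

For complete varieties there are general results. Arzhantsev--Kaliman--Zaidenberg \cite{AKZ} proved that complete uniformly rational varieties are algebraically elliptic. Banecki \cite{Ba} proved this for all smooth projective retract rational varieties, and Kaliman \cite{Kal} for complete ones. These theorems do not apply to character varieties, which are affine. Among affine moduli spaces, Andrist treated Calogero--Moser spaces \cite{An1} and studied the holomorphic automorphisms of Markov-type cubic surfaces \cite{An2}. The closest result to ours is due to An--Du--Guo--Wang--Xie \cite[Theorem 6.5]{ADGWX}, who proved the Oka property for moduli spaces of stable parabolic connections of rank two. Here we treat every rank, and we obtain the stronger property of algebraic ellipticity.

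To state the result, fix a rank $r$. A \emph{type} is a collection $\bmm=(m^{(i)}_j)_{1\leq i\leq n,\,1\leq j\leq s_i}$ of positive integers with $\sum_j m^{(i)}_j=r$ for each $i$. Let $\bxi=(\xi^{(i)}_j)$ be nonzero complex numbers with $\prod_{i,j}(\xi^{(i)}_j)^{m^{(i)}_j}=1$. We call $(\bxi,\bmm)$ \emph{generic} if the following conditions hold:
\begin{itemize}
\setlength{\itemsep}{0cm}
\item[(G1)] For each $i$, the numbers $\xi^{(i)}_1,\ldots,\xi^{(i)}_{s_i}$ are distinct.
\item[(G2)] If $0<r'<r$ and integers $0\leq m'^{(i)}_j\leq m^{(i)}_j$ satisfy $\sum_j m'^{(i)}_j=r'$ for each $i$, then $\prod_{i,j}(\xi^{(i)}_j)^{m'^{(i)}_j}\neq 1$.
\end{itemize}
Let $\mathcal{C}_i\subset GL_r(\C)$ be the semisimple conjugacy class in which $\xi^{(i)}_j$ has multiplicity $m^{(i)}_j$. The character variety is
\[
M_B(\bxi)=\Big\{(A_k,B_k,M_i)\in GL_r(\C)^{2g}\times\prod_i\mathcal{C}_i\ \Big|\ \prod_{k=1}^g[A_k,B_k]\prod_{i=1}^nM_i=1\Big\}/\!\!/GL_r(\C).
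\]
For $\eta\in(\C^*)^{2g}$, let $M_B(\bxi,\eta)$ be the subvariety on which $(\det A_k,\det B_k)_k=\eta$. The case $n=s_1=1$, with $\xi^{(1)}_1$ a primitive $r$-th root of unity, gives the twisted character varieties of closed surfaces. We put
\begin{equation}\label{delta}
\delta(\bmm)=(2g-2)r+\sum_{i=1}^n\big(r-\max_j m^{(i)}_j\big).
\end{equation}
This number is nonnegative whenever $g\geq 1$.

\begin{theorem}\label{main}(Theorem \ref{dR} and Theorem \ref{Betti})
Let $g\geq 0$, $n\geq 1$ and $r\geq 1$. Assume that $(\bxi,\bmm)$ is generic and that $M_B(\bxi)$ is nonempty. Then $M_B(\bxi,\eta)$ is biholomorphic to an algebraically elliptic smooth quasi-projective variety, and both $M_B(\bxi,\eta)$ and $M_B(\bxi)$ are Oka manifolds. If $\delta(\bmm)\geq 0$, the moduli space of logarithmic connections which corresponds to $M_B(\bxi,\eta)$ under the Riemann--Hilbert map is itself algebraically elliptic.
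\end{theorem}

\begin{theorem}(Theorem \ref{Higgs})
Let $g\geq 2$, and let $L$ be a line bundle whose degree is prime to $r$. The moduli space of stable trace-free Higgs bundles of rank $r$ with determinant $L$ is algebraically elliptic. It is an Oka manifold in every complex structure of its hyperk\"ahler family.
\end{theorem}

Theorem \ref{main} includes the sphere with three punctures. In that case there is no essential non-peripheral simple closed curve, so the twist flows, which are the usual source of entire curves in character varieties, are absent. We do not treat non-generic eigenvalues, for which the character variety can be singular, or irregular singularities.

The proof uses the open set of connections whose underlying parabolic bundle is stable. This set is an affine bundle over a projective variety. In rank two, explicit charts on it were given by Loray--Saito \cite{LS} and Matsumoto \cite{Ma}. There are two difficulties. The open set can be empty when $g=0$, and we need sprays also at the points outside it.

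In section 2, we show that stable parabolic bundles exist when $\delta(\bmm)\geq 0$ and that their moduli space is retract rational. Section 3 concerns the moduli space of connections and the Riemann--Hilbert map. In section 4, we construct sprays on smooth varieties which contain a dense affine bundle. In section 5, we prove the theorems, using middle convolution for the case $\delta(\bmm)<0$.

\section{Parabolic bundles}

In this section, we choose a weight for which the moduli space of stable parabolic bundles is nonempty and projective. We fix a type $\bmm$ and a degree $d$, and we write $\gcd(d,\bmm)$ for the greatest common divisor of $d$ and all $m^{(i)}_j$.

\subsection{Existence of stable parabolic bundles}

\begin{definition}
A quasi-parabolic bundle of type $\bmm$ is a vector bundle $E$ of rank $r$ on $C$ with filtrations
\[
E|_{t_i}=l^{(i)}_0\supset l^{(i)}_1\supset\cdots\supset l^{(i)}_{s_i}=0,\qquad \dim l^{(i)}_{j-1}/l^{(i)}_j=m^{(i)}_j.
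\]
\end{definition}

A subbundle $F\subset E$ and the quotient $Q=E/F$ inherit filtrations. We denote their ranks, degrees and types by $(r',d',\bmm')$ and $(r'',d'',\bmm'')$, where zero multiplicities are allowed. A weight $\bal$ consists of rational numbers $0<\alpha^{(i)}_1<\cdots<\alpha^{(i)}_{s_i}<1$. We set
\[
\pardeg_{\bal}F=d'+\sum_{i,j}\alpha^{(i)}_jm'^{(i)}_j,\qquad
S_{\bal}(F)=r'\,\pardeg_{\bal}E-r\,\pardeg_{\bal}F.
\]
The bundle $E$ is $\bal$-stable (resp.\ $\bal$-semistable) if $S_{\bal}(F)>0$ (resp.\ $\geq 0$) for all subbundles $F$ with $0<r'<r$.

Let $\mathcal{H}om(F,Q)$ be the sheaf of homomorphisms which send the $j$-th step of each filtration of $F$ into the $j$-th step for $Q$. By Riemann--Roch, its Euler characteristic is
\begin{equation}\label{chi}
\chi(F,Q)=r'd''-r''d'+(1-g)r'r''-\sum_i\sum_{j>k}m'^{(i)}_jm''^{(i)}_k.
\end{equation}

\begin{lemma}\label{general}
There is a quasi-parabolic bundle $E$ of degree $d$ and type $\bmm$ such that $\chi(F,E/F)\geq 0$ for every subbundle $F\subset E$.
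\end{lemma}

\begin{proof}
The stack of quasi-parabolic bundles of degree $d$ and type $\bmm$ is nonempty and smooth of pure dimension $-\chi(E,E)$. Fix $(r',d',\bmm')$ and consider the stack of pairs $F\subset E$ with these invariants. It maps to the product of the stacks of $F$ and of $Q$, with fibers
\[
[H^1(\mathcal{H}om(Q,F))/H^0(\mathcal{H}om(Q,F))].
\]
Hence its dimension is at most
\[
-\chi(F,F)-\chi(Q,Q)-\chi(Q,F)=-\chi(E,E)+\chi(F,Q).
\]
There are countably many choices of invariants. So the stacks of pairs with $\chi(F,Q)<0$ do not cover all $\C$-points of the stack of $E$.
\end{proof}

The next argument is the analogue for curves of Kac's argument on the fundamental region of a quiver \cite{Kac}.

\begin{proposition}\label{stable}
Assume that $\delta(\bmm)\geq 0$ and $\gcd(d,\bmm)=1$. Then there is a weight $\bal$ for which semistability coincides with stability, and for which every line bundle $L$ of degree $d$ is the determinant of an $\bal$-stable quasi-parabolic bundle of type $\bmm$.
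\end{proposition}

\begin{proof}
We start with the weight
\[
\alpha^{(i)}_j=\frac1r\Big(m^{(i)}_1+\cdots+m^{(i)}_{j-1}+\frac12m^{(i)}_j\Big).
\]
Omitting the index $i$, we have $\sum_j\alpha_jm_j=r/2$ and
\[
\sum_{j>k}m'_jm''_k-\sum_{j<k}m'_jm''_k=\sum_jm'_j\Big(\sum_{k<j}m_k-\sum_{k>j}m_k\Big)=\sum_jm'_j(2r\alpha_j-r).
\]
Therefore (\ref{chi}) gives
\begin{equation}\label{skew}
\chi(F,Q)-\chi(Q,F)=2S_{\bal}(F).
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\sum_jm'_jm''_j\leq(\max_jm_j)\sum_j\frac{m'_j(m_j-m'_j)}{m_j}\leq(\max_jm_j)\frac{r'r''}{r},
\]
and equality requires $m'_j=(r'/r)m_j$ for all $j$. Hence
\begin{equation}\label{sym}
\chi(F,Q)+\chi(Q,F)=(2-2g)r'r''-\sum_i\Big(r'r''-\sum_jm'^{(i)}_jm''^{(i)}_j\Big)\leq-\frac{r'r''}{r}\,\delta(\bmm)\leq 0.
\end{equation}

Let $E$ be as in Lemma \ref{general}, and let $0<r'<r$. From (\ref{skew}), (\ref{sym}) and $\chi(F,Q)\geq0$ we get $S_{\bal}(F)\geq 0$, with equality only if $\bmm'=(r'/r)\bmm$. When $\bmm'=(r'/r)\bmm$, we have $S_{\bal}(F)=r'd-rd'$ for every weight. This is nonzero, since otherwise $(d',\bmm')=(r'/r)(d,\bmm)$, contrary to $\gcd(d,\bmm)=1$. So $E$ is $\bal$-stable.

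The same observation shows that, for any $(r',d',\bmm')$ with $0<r'<r$, the affine function $\bal\mapsto S_{\bal}(F)$ is not identically zero. The zero sets of these functions form a locally finite family of hyperplanes. We replace $\bal$ by a sufficiently close weight outside all of them. Then $E$ remains stable and no bundle is strictly semistable. Finally, tensoring $E$ by a suitable line bundle of degree zero makes its determinant $L$.
\end{proof}

\subsection{Retract rationality of the moduli space}

Under the assumptions of Proposition \ref{stable}, let $P^{\bal}(L)$ be the moduli space of $\bal$-stable quasi-parabolic bundles of type $\bmm$ with determinant $L$. It is smooth and projective \cite{MS,MY}. Since $\gcd(d,\bmm)=1$, it carries a universal family \cite[Proposition 3.2]{BY}.

\begin{definition}
An irreducible variety is \emph{retract rational} if the identity map of some nonempty open subset factors through an open subset of an affine space.
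\end{definition}

\begin{proposition}\label{retract}
$P^{\bal}(L)$ is irreducible and retract rational.
\end{proposition}

\begin{proof}
We use the classical parametrization by extensions \cite{At}. We may assume $r\geq 2$. By boundedness, after tensoring with a fixed line bundle of large degree, every $E$ in $P^{\bal}(L)$ is globally generated and satisfies $H^1(C,E)=0$. The affine space $H=H^1(C,L^{-1})^{\oplus(r-1)}$ carries the universal family of extensions
\begin{equation}\label{ext}
0\longrightarrow\mathcal{O}_C^{\oplus(r-1)}\longrightarrow E\longrightarrow L\longrightarrow 0.
\end{equation}
Let $R\to H$ be the bundle of filtrations of type $\bmm$ at $t_1,\ldots,t_n$. Then $R$ is irreducible and is covered by open subsets of affine spaces. Its stable locus $R^s$ has a classifying morphism $c\colon R^s\to P^{\bal}(L)$.

On a curve over an infinite field, $r-1$ general sections of a globally generated bundle of rank $r$ span a trivial subbundle. Over $\C$, this shows that $c$ is surjective, so $P^{\bal}(L)$ is irreducible. Over the function field of $P^{\bal}(L)$, it shows that the universal bundle is an extension (\ref{ext}). Hence $c$ has a rational section, and the assertion follows.
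\end{proof}

\section{Parabolic connections}

In this section, we collect the facts on connections and their monodromy which we need. Put $D=t_1+\cdots+t_n$.

\subsection{The moduli space and its distinguished open subset}

Let $\bnu=(\nu^{(i)}_j)$ be complex numbers such that $d=-\sum_{i,j}m^{(i)}_j\nu^{(i)}_j$ is an integer.

\begin{definition}
A $\bnu$-parabolic connection is a quasi-parabolic bundle $E$ of type $\bmm$ with a connection $\nabla\colon E\to E\otimes\Omega^1_C(D)$ such that $(\res_{t_i}\nabla-\nu^{(i)}_j)(l^{(i)}_{j-1})\subset l^{(i)}_j$ for all $i,j$.
\end{definition}

By the Fuchs relation, $\deg E=d$. We only use exponents with the following property.
\begin{itemize}
\item[(I)] No $\bnu$-parabolic connection has a nonzero proper $\nabla$-invariant subbundle.
\end{itemize}
Under (I), every $\bnu$-parabolic connection is stable as a connection, for any weight.

\begin{theorem}\label{IS}(Inaba and Saito \cite{IS})
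Assume (I). The moduli space $M(\bnu)$ of $\bnu$-parabolic connections is smooth and quasi-projective. If it is nonempty, it has pure dimension
\begin{equation}\label{dim}
2r^2(g-1)+2+\sum_i\Big(r^2-\sum_j(m^{(i)}_j)^2\Big).
\end{equation}
\end{theorem}

Let $(L,\nabla_L)$ be a logarithmic connection of rank one with residue $\sum_jm^{(i)}_j\nu^{(i)}_j$ at $t_i$. Let $M(\bnu,(L,\nabla_L))\subset M(\bnu)$ be the locus of connections with this determinant. If $J$ is the group of line bundles with holomorphic connection on $C$, the tensor product map $M(\bnu,(L,\nabla_L))\times J\to M(\bnu)$ is a base change of the $r$-th power map of $J$. It is therefore \'etale, and $M(\bnu,(L,\nabla_L))$ is smooth. When $g=0$, we have $M(\bnu,(L,\nabla_L))=M(\bnu)$.

The following description is well known. The proof follows \cite[section 5.4]{Ma}.

\begin{proposition}\label{bundle}
Assume (I), $\delta(\bmm)\geq 0$ and $\gcd(d,\bmm)=1$, and take $\bal$ as in Proposition \ref{stable}. Let $M^0\subset M(\bnu,(L,\nabla_L))$ be the open subset on which the underlying quasi-parabolic bundle is $\bal$-stable. Then $M^0\to P^{\bal}(L)$ is a torsor under a vector bundle. In particular, $M^0$ is nonempty and irreducible.
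\end{proposition}

\begin{proof}
Let $E$ be a point of $P^{\bal}(L)$. Let $\mathcal{E}^0$ be the sheaf of trace-free endomorphisms of $E$ preserving the filtrations. Let $\mathcal{E}^1$ be the sheaf of trace-free sections of $\mathcal{E}nd(E)\otimes\Omega^1_C(D)$ whose residue at $t_i$ sends each $l^{(i)}_{j-1}$ into $l^{(i)}_j$. Locally on $C$ there are $\bnu$-parabolic connections on $E$ with trace $\nabla_L$, and they form a torsor under $\mathcal{E}^1$. Serre duality and the simplicity of stable bundles give
\[
H^1(C,\mathcal{E}^1)\simeq H^0(C,\mathcal{E}^0)^*=0.
\]
Apply this construction to the universal family. By cohomology and base change, the direct image of $\mathcal{E}^1$ on $P^{\bal}(L)$ is a vector bundle, and the global connections form a torsor $T$ under it. The automorphisms of a stable bundle are scalars, so the classifying morphism $T\to M^0$ is bijective. Both varieties are smooth, so it is an isomorphism by Zariski's main theorem.
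\end{proof}

\subsection{The Riemann--Hilbert map}

Put $\xi^{(i)}_j=\exp(-2\pi\sqrt{-1}\,\nu^{(i)}_j)$.

\begin{definition}
A $\bxi$-filtered representation is a solution of $\prod_k[A_k,B_k]\prod_iM_i=1$ in $GL_r(\C)$, together with filtrations $l^{(i)}_*$ of $\C^r$ of type $\bmm$ such that $(M_i-\xi^{(i)}_j)(l^{(i)}_{j-1})\subset l^{(i)}_j$.
\end{definition}

\begin{lemma}\label{RH}
Assume that no difference $\nu^{(i)}_j-\nu^{(i)}_k$ is a nonzero integer. Then monodromy gives a bijection from the isomorphism classes of $\bnu$-parabolic connections to those of $\bxi$-filtered representations. It is holomorphic in families.
\end{lemma}

\begin{proof}
By \cite[II, 5.4]{De}, a local system whose local eigenvalues at $t_i$ are among the $\xi^{(i)}_j$ has a unique logarithmic extension whose residue eigenvalues are among the $\nu^{(i)}_j$. Fix a coordinate $z$ at $t_i$ and a branch of $\log z$, and put $R=\res_{t_i}\nabla$. By the assumption on the exponents, in a local frame there is a unique fundamental solution $G(z)z^{-R}$ with $G$ holomorphic and $G(0)=1$. It depends holomorphically on parameters. It identifies $E|_{t_i}$ with the space of local solutions, in such a way that the monodromy is $M=\exp(-2\pi\sqrt{-1}R)$. Each of $M$ and $R$ is a polynomial in the other, so the conditions on the filtrations correspond.
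\end{proof}

Under (G1), the matrix $M_i$ lies in $\mathcal{C}_i$ and determines its filtration. Under (G2), all these representations are irreducible.

\begin{theorem}\label{HLR}(Hausel, Letellier and Rodriguez-Villegas \cite[Theorem 2.1.5]{HLR1}, \cite[Theorem 1.1.1]{HLR2})
If $(\bxi,\bmm)$ is generic and $M_B(\bxi)$ is nonempty, then $M_B(\bxi)$ is smooth and connected, and its dimension is (\ref{dim}).
\end{theorem}

\section{Sprays on varieties containing a dense affine bundle}

In this section, we show that a rational spray can be made regular by moving it along the fibers of a dense affine bundle.

\subsection{Algebraic ellipticity}

\begin{definition}
A smooth variety $X$ is \emph{algebraically elliptic} if there are an algebraic vector bundle $\mathcal{V}\to X$ and a morphism $s\colon\mathcal{V}\to X$ such that, for every $x\in X$, we have $s(0_x)=x$ and $s|_{\mathcal{V}_x}$ is a submersion at $0_x$.
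\end{definition}

Algebraically elliptic varieties are Oka \cite{Gr,Fo}. By a \emph{local spray} at $x\in X$ we mean a morphism $s\colon U\times\A^1\to X$ with $s(y,0)=y$, where $U$ is a Zariski open neighborhood of $x$. Its \emph{velocity} is $\partial_ts(x,0)\in T_xX$. We use the following two results.

\begin{theorem}\label{local}(Gromov \cite[3.5.B]{Gr}, Kaliman and Zaidenberg \cite{KZ})
Let $X$ be a smooth quasi-projective variety. If the velocities of local sprays span $T_xX$ for every $x$, then $X$ is algebraically elliptic.
\end{theorem}

Here Gromov's localization lemma (see also \cite[Proposition 6.4.2]{Fo}) shows that $X$ is algebraically subelliptic, and \cite{KZ} shows that this is equivalent to algebraic ellipticity.

\begin{theorem}\label{Ban}(Banecki \cite[Theorem 1.8]{Ba})
Let $X$ be a smooth quasi-projective retract rational variety, and let $x\in X$. There are a Zariski open neighborhood $V$ of $x$, a Zariski open set $W\subset\A^m$, and morphisms $\iota\colon V\to W$ and $\rho\colon W\to V$ with $\rho\circ\iota=\mathrm{id}$.
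\end{theorem}

We also need a variant of the device used in Gromov's localization lemma. For a function $h$ on $Y$, we write $Y_h=\{h\neq 0\}$.

\begin{lemma}\label{extend}
Let $Y$ be an irreducible affine variety and $0\neq h\in\mathcal{O}(Y)$. Let $\gamma\colon Y\to X$ and $\Gamma\colon Y_h\times\A^1\to X$ be morphisms to a variety $X$ such that $\Gamma(p,0)=\gamma(p)$. Then, for all large $N$, the map $(p,u)\mapsto\Gamma(p,h(p)^Nu)$ extends to a morphism $\Gamma_N\colon Y\times\A^1\to X$ with $\Gamma_N(p,0)=\gamma(p)$.
\end{lemma}

\begin{proof}
Covering $Y$ by finitely many affine open sets, we may assume that $\gamma(Y)$ lies in an affine open set $X'\subset X$. Let $x_1,\ldots,x_k$ generate $\mathcal{O}(X')$. The closed set $\Gamma^{-1}(X\setminus X')$ does not meet $\{u=0\}$. So it lies in the zero set of a function $1+uF$ with $F\in\mathcal{O}(Y)[h^{-1}][u]$. We can write
\[
x_a\circ\Gamma=\frac{x_a\circ\gamma+uG_a}{(1+uF)^e},\qquad G_a\in\mathcal{O}(Y)[h^{-1}][u].
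\]
Substitute $h^Nu$ for $u$. For large $N$, the numerators lie in $\mathcal{O}(Y)[u]$, and the denominator lies in $1+h\,\mathcal{O}(Y)[u]$. These formulas then define a morphism to $X'$ on a neighborhood of $\{h=0\}\times\A^1$, which gives the extension.
\end{proof}

\subsection{A criterion for ellipticity}

\begin{proposition}\label{criterion}
Let $X$ be a smooth irreducible quasi-projective variety. Suppose that a nonempty open subset $X^0\subset X$ is a torsor $\pi\colon X^0\to P$ under a vector bundle over a projective retract rational variety $P$. Then $X$ is algebraically elliptic.
\end{proposition}

\begin{proof}
The variety $X$ is birational to the product of $P$ and an affine space, so it is retract rational. We may assume $\dim X>0$. Fix $x\in X$, which need not lie in $X^0$, and take $V,W,\iota,\rho$ as in Theorem \ref{Ban}. We show that, for general $v\in\C^m$, there is a local spray at $x$ with velocity $d\rho_{\iota(x)}(v)$. Since $d\rho_{\iota(x)}$ is surjective, Theorem \ref{local} then applies.

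Step 1: we isolate a subset of codimension two. Put $W^0=\rho^{-1}(X^0)$, which is nonempty. Since $P$ is projective, $\pi\circ\rho\colon W^0\to P$ extends to a morphism
\[
\beta\colon\A^m\setminus Z_1\longrightarrow P,
\]
where $Z_1$ is closed, has codimension at least two and is disjoint from $W^0$. Set
\[
I=\overline{W\setminus W^0},\qquad O=\A^m\setminus W,\qquad Z=(I\cup Z_1)\cap O.
\]
Every component of $I$ is a proper subvariety of $\A^m$ which is not contained in $O$. Hence $Z$ has codimension at least two. We have $\iota(x)\notin Z$. Moreover, $\beta$ is regular outside $I\cup Z$, because a point outside $I\cup Z$ lies either in $W^0$ or in $O\setminus Z_1$.

Step 2: we choose a family of lines. For general $v$, the projective line through $\iota(x)$ with direction $v$ misses the closure of $Z$ in $\mathbb{P}^m$. By properness, the same holds with $x$ replaced by any $y$ in some affine open neighborhood $U\subset V$ of $x$. Put $B=U\times\A^1$ and
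\[
\ell\colon B\longrightarrow\A^m\setminus Z,\qquad \ell(y,t)=\iota(y)+tv.
\]
If $\ell^{-1}(O)$ is empty, then $\rho\circ\ell$ is the required spray. Suppose that it is not empty. The closed sets $\ell^{-1}(I)\cup(U\times\{0\})$ and $\ell^{-1}(O)$ are disjoint, and $B$ is affine. So there is $h\in\mathcal{O}(B)$ which equals $0$ on the first set and $1$ on the second. The affine open sets $B_{1-h}$ and $B_h$ cover $B$, and we have morphisms
\[
\gamma=\rho\circ\ell\colon B_{1-h}\longrightarrow X,\qquad b=\beta\circ\ell\colon B_h\longrightarrow P.
\]
On $B_{h(1-h)}$, the map $\gamma$ takes values in $X^0$ and satisfies $\pi\circ\gamma=b$.

Step 3: we interpolate along the fibers of $\pi$. Since $B_h$ is affine, $b$ has a lift $\sigma\colon B_h\to X^0$. The difference $\gamma-\sigma$ is a section over $B_{h(1-h)}$ of a vector bundle on $B_h$. Define
\[
\Gamma\colon B_{h(1-h)}\times\A^1\longrightarrow X^0,\qquad \Gamma(p,u)=\gamma(p)+u\,(\sigma(p)-\gamma(p)).
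\]
Take $N$ so large that $(1-h)^N(\gamma-\sigma)$ extends over $B_h$ and that Lemma \ref{extend} gives $\Gamma_N\colon B_{1-h}\times\A^1\to X$. Choose a polynomial $c(T)$ with $T^{N+2}c(T)\equiv 1 \bmod (1-T)^N$, and put $\kappa=h^{N+2}c(h)$. We define
\[
s(p)=\begin{cases}
\Gamma_N\big(p,\,h(p)^2c(h(p))\big)& p\in B_{1-h},\\[2pt]
\sigma(p)+\big((1-\kappa)(\gamma-\sigma)\big)(p)& p\in B_h.
\end{cases}
\]
Both expressions are regular, and on the intersection both equal $\gamma+\kappa(\sigma-\gamma)$. So $s\colon U\times\A^1\to X$ is a morphism.

The function $h^2$ vanishes to second order along $U\times\{0\}\subset B_{1-h}$. Hence $s$ and $\gamma$ have the same first jet there. Thus $s(y,0)=y$ and $\partial_ts(x,0)=d\rho_{\iota(x)}(v)$.
\end{proof}

\section{Ellipticity and the Oka property of the moduli spaces}

In this section, we prove the theorems of the introduction. We use several times that a bijective holomorphic map between manifolds of the same pure dimension is biholomorphic.

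\subsection{The case $\delta(\bmm)\geq 0$}

\begin{proposition}\label{key}
Assume (I), $\delta(\bmm)\geq 0$ and $\gcd(d,\bmm)=1$. If $M(\bnu)$ is connected, then $M(\bnu,(L,\nabla_L))$ is irreducible and algebraically elliptic.
\end{proposition}

\begin{proof}
The variety $M(\bnu)$ is the quotient of $M(\bnu,(L,\nabla_L))\times J$ by the $r$-torsion subgroup $J[r]$. So $J[r]$ permutes the connected components of $M(\bnu,(L,\nabla_L))$ transitively. It preserves $M^0$, which is nonempty and connected by Proposition \ref{bundle}. Hence there is only one component. The ellipticity now follows from Propositions \ref{retract}, \ref{bundle} and \ref{criterion}.
\end{proof}

\begin{theorem}\label{dR}
Let $(\bxi,\bmm)$ be generic with $\delta(\bmm)\geq 0$, and choose any $\bnu$ with $\exp(-2\pi\sqrt{-1}\,\nu^{(i)}_j)=\xi^{(i)}_j$. Let $(L,\nabla_L)$ have monodromy $\eta$ along the $2g$ standard loops. Then $M(\bnu,(L,\nabla_L))$ is irreducible, algebraically elliptic and biholomorphic to $M_B(\bxi,\eta)$.
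\end{theorem}

\begin{proof}
Condition (G2) implies (I), and (G1) implies the hypothesis of Lemma \ref{RH}. So $M(\bnu)\to M_B(\bxi)$ is holomorphic and bijective. By Theorems \ref{IS} and \ref{HLR}, it is biholomorphic and $M(\bnu)$ is connected. It identifies $M(\bnu,(L,\nabla_L))$ with $M_B(\bxi,\eta)$.

Let $p$ be a prime dividing all $m^{(i)}_j$. Applying (G2) to $\bmm/p$, we get $\exp(2\pi\sqrt{-1}\,d/p)\neq 1$. Hence $\gcd(d,\bmm)=1$, and Proposition \ref{key} applies.
\end{proof}

\subsection{Reduction by middle convolution}

In this subsection $g=0$. We reduce to the case $\delta\geq 0$ by Katz's middle convolution \cite{Kat}, in the form given by Crawley-Boevey and Shaw \cite{CBS}. The new eigenvalues need not satisfy (G1) and (G2). This is why Proposition \ref{key} was stated under weaker assumptions.

Consider the star-shaped quiver with vertices $0$ and $[i,j]$ for $1\leq j<s_i$, and arrows $b_{ij}\colon[i,j]\to[i,j-1]$, where $[i,0]=0$. Let $\epsilon_v$ be the coordinate vector at a vertex $v$, and let $(\ ,\ )$ be the symmetric Cartan form. Let $q=(q_v)$ be a collection of nonzero numbers. A module over the multiplicative preprojective algebra $\Lambda^q$ consists of vector spaces $X_v$, linear maps $b_{ij}$ and reverse maps $b_{ij}^*$, such that each $1+b_{ij}b_{ij}^*$ is invertible and
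\begin{equation}\label{rel}
\prod_{i=1}^n(1+b_{i1}b_{i1}^*)=q_0,\qquad 1+b_{i,j+1}b_{i,j+1}^*=q_{ij}(1+b_{ij}^*b_{ij}).
\end{equation}
Here $b_{i,s_i}=b^*_{i,s_i}=0$. For a dimension vector $a$, put $q^a=\prod_vq_v^{a_v}$.

\begin{theorem}\label{CBS}(Crawley-Boevey and Shaw \cite[Lemma 1.5, Theorems 1.6--1.8 and 1.10]{CBS})
\begin{itemize}
\setlength{\itemsep}{0cm}
\item[(i)] The dimension vector $a$ of a module satisfies $q^a=1$. If the module is simple, then $a$ is a positive root.
\item[(ii)] If $(\dim X,\dim Y)>0$, then $\mathrm{Hom}(X,Y)\neq 0$ or $\mathrm{Hom}(Y,X)\neq 0$.
\item[(iii)] If $q_v\neq 1$, there is an equivalence from $\Lambda^q$-modules to $\Lambda^{q'}$-modules which acts on dimension vectors by the reflection $s_v$. Here $q'$ is defined by $(q')^{s_v(a)}=q^a$ for all $a$.
\item[(iv)] The simple modules of dimension $a$ have a smooth moduli space $N(q,a)$. If it is nonempty, it has pure dimension $2-(a,a)$.
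\end{itemize}
\end{theorem}

The equivalence in (iii) replaces $X_v$ by the image of an idempotent. Both this idempotent and the new maps are given by formulas which are regular in the old maps \cite[sections 2 and 3]{CBS}. So it applies to families, and it induces a biholomorphism $N(q,a)\simeq N(q',s_v(a))$.

To a pair $(\bxi,\bmm)$ we attach
\begin{equation}\label{dict}
q_0=\prod_i(\xi^{(i)}_1)^{-1},\quad q_{ij}=\xi^{(i)}_j/\xi^{(i)}_{j+1},\quad a_0=r,\quad a_{ij}=m^{(i)}_{j+1}+\cdots+m^{(i)}_{s_i}.
\end{equation}
Then $q^a=\prod_{i,j}(\xi^{(i)}_j)^{-m^{(i)}_j}$. Every $q$ arises from some $\bxi$.

\begin{lemma}\label{modules}
With the notation (\ref{dict}), $\bxi$-filtered representations are equivalent to $\Lambda^q$-modules of dimension $a$ in which all $b_{ij}$ are injective. In a simple module with $X_0\neq 0$, all $b_{ij}$ are injective, and the corresponding tuple $(M_i)$ is irreducible.
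\end{lemma}

\begin{proof}
Suppose that the $b_{ij}$ are injective. Identify $X_{[i,j]}$ with its image $l^{(i)}_j\subset X_0$, and put $M_i=\xi^{(i)}_1(1+b_{i1}b_{i1}^*)$. By (\ref{rel}), we have $M_1\cdots M_n=1$, and by induction on $j$,
\[
M_i|_{l^{(i)}_{j-1}}=\xi^{(i)}_j(1+b_{ij}b_{ij}^*).
\]
So we obtain a filtered representation. Conversely, the last formula defines $b_{ij}^*$ from a filtered representation.

Let $X$ be simple with $X_0\neq 0$. Let $K_{ij}$ be the kernel of the composite $X_{[i,j]}\to X_0$, and put $K_{i0}=0$. These subspaces are preserved by the $b_{ij}$. Suppose that $b_{ij}^*K_{i,j-1}\subset K_{ij}$, which is trivial for $j=1$. Then $b_{ij}^*b_{ij}$ preserves $K_{ij}$. By (\ref{rel}), so does $b_{i,j+1}b_{i,j+1}^*$, and hence $b_{i,j+1}^*K_{ij}\subset K_{i,j+1}$. Thus the $K_{ij}$ form a proper submodule, so they vanish. Finally, a subspace $V'\subset X_0$ invariant under all $M_i$ gives the submodule $(V'\cap l^{(i)}_j)$. Hence $V'=0$ or $V'=X_0$.
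\end{proof}

\begin{proposition}\label{zero}
Let $g=0$ and let $(\bxi,\bmm)$ be generic. If $M_B(\bxi)$ is nonempty, it is a point or is biholomorphic to an algebraically elliptic moduli space of parabolic connections.
\end{proposition}

\begin{proof}
Define $(q,a)$ by (\ref{dict}).

Step 1: we verify the following properties.
\begin{itemize}
\setlength{\itemsep}{0cm}
\item[(a)] Every $\Lambda^q$-module of dimension $a$ is simple.
\item[(b)] $q^{a/p}\neq 1$ for every prime $p$ dividing $a$.
\item[(c)] $N(q,a)$ is biholomorphic to $M_B(\bxi)$.
\end{itemize}
Let $Y$ be a composition factor of a module of dimension $a$. If $Y_0=0$, then $\dim Y$ is a positive root supported on one leg, so it equals $\epsilon_{[i,j]}+\cdots+\epsilon_{[i,k]}$ for some $j\leq k$. Then $1=q^{\dim Y}=\xi^{(i)}_j/\xi^{(i)}_{k+1}$, contrary to (G1). So, by Lemma \ref{modules}, every composition factor is a filtered representation, with zero multiplicities allowed. The types of the factors add up to $\bmm$, and (G2) shows that there is only one factor. This proves (a).

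Property (b) is (G2) for $\bmm/p$. By Lemma \ref{modules}, we have a bijective morphism $N(q,a)\to M_B(\bxi)$. Since $2-(a,a)$ equals (\ref{dim}), we obtain (c).

Step 2: we decrease $a$. Suppose that $a$ is not a coordinate vector and that $(a,\epsilon_v)>0$ for some $v$. If $q_v=1$, there is a module of dimension $\epsilon_v$, and Theorem \ref{CBS}(ii) contradicts (a). So $q_v\neq 1$, and we can replace $(q,a)$ by $(q',s_v(a))$. This preserves (a), (b) and (c), and it decreases $\sum_va_v$. After finitely many steps we reach a pair $(\tilde q,\tilde a)$ such that $\tilde a$ is a coordinate vector or $(\tilde a,\epsilon_v)\leq 0$ for all $v$. In the first case $M_B(\bxi)$ is a point.

Step 3: we treat the second case. The Cartan form is positive definite on the legs, so $\tilde r=\tilde a_0>0$. Define $\tilde\bmm$, and choose $\tilde\bxi$, so that (\ref{dict}) holds for $(\tilde q,\tilde a)$. We have
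\[
(\tilde a,\epsilon_{[i,j]})=\tilde m^{(i)}_{j+1}-\tilde m^{(i)}_j,\qquad (\tilde a,\epsilon_0)=2\tilde r-\sum_i(\tilde r-\tilde m^{(i)}_1).
\]
Hence $\tilde m^{(i)}_1\geq\cdots\geq\tilde m^{(i)}_{s_i}\geq 0$ and $\delta(\tilde\bmm)\geq 0$. We discard the zero multiplicities, which amounts to deleting vertices outside the support of $\tilde a$.

Choose exponents $\tilde\bnu$ for $\tilde\bxi$ so that equal eigenvalues have equal exponents. Since $\tilde q^{\,\tilde a}=1$, the corresponding degree $\tilde d$ is an integer. For a prime $p$ dividing $\tilde\bmm$, we have $\tilde q^{\,\tilde a/p}=\exp(-2\pi\sqrt{-1}\,\tilde d/p)$. So (b) gives $\gcd(\tilde d,\tilde\bmm)=1$.

By (a) and Lemmas \ref{RH} and \ref{modules}, the exponents $\tilde\bnu$ satisfy (I), and there is a holomorphic bijection $M(\tilde\bnu)\to N(\tilde q,\tilde a)$. Both sides are smooth of the same pure dimension, so it is biholomorphic. By (c) and Theorem \ref{HLR}, $M(\tilde\bnu)$ is biholomorphic to $M_B(\bxi)$ and is connected. It is algebraically elliptic by Proposition \ref{key}.
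\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{Betti}
Let $(\bxi,\bmm)$ be generic and let $M_B(\bxi)$ be nonempty. Then $M_B(\bxi,\eta)$ is biholomorphic to an irreducible algebraically elliptic smooth quasi-projective variety. Both $M_B(\bxi,\eta)$ and $M_B(\bxi)$ are Oka manifolds.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{dR} for $g\geq 1$ and Proposition \ref{zero} for $g=0$. It implies that $M_B(\bxi,\eta)$ is Oka. Multiplying the $A_k$ and $B_k$ by scalars gives a finite unramified covering
\[
M_B(\bxi,\eta)\times(\C^*)^{2g}\longrightarrow M_B(\bxi).
\]
The Oka property is preserved by products and descends along unramified coverings \cite[section 5.6]{Fo}. Hence $M_B(\bxi)$ is Oka.
\end{proof}

\subsection{Higgs bundles}

Let $g\geq 2$, and let $L$ be a line bundle of degree $d$ prime to $r$. Let $M_H(r,L)$ be the moduli space of stable trace-free Higgs bundles of rank $r$ with determinant $L$. It is smooth and quasi-projective \cite{Hi,Ni}. By non-abelian Hodge theory \cite{Hi,Si,HT}, it has a hyperk\"ahler structure. Two members of its family of complex structures are $M_H(r,L)$ and its conjugate. All other members are biholomorphic to $M_B(\bxi,1)$, where $n=s_1=1$ and $\xi^{(1)}_1=\exp(2\pi\sqrt{-1}\,d/r)$.

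\begin{theorem}\label{Higgs}
$M_H(r,L)$ is algebraically elliptic. Every complex structure of its hyperk\"ahler family is Oka.
\end{theorem}

\begin{proof}
By Theorem \ref{Betti}, $M_B(\bxi,1)$ is connected and Oka. In particular, $M_H(r,L)$ is irreducible. The Higgs bundles with stable underlying bundle form an open subset, which is the cotangent bundle of the moduli space of stable bundles with determinant $L$. That moduli space is $P^{\bal}(L)$ for the trivial filtration. So Propositions \ref{retract} and \ref{criterion} give the first assertion. The second follows because the conjugate of an Oka manifold is Oka.
\end{proof}

Kusakabe \cite{Ku} proved that an irreducible smooth algebraically subelliptic variety of dimension $k$ is the image of a morphism from $\A^{k+1}$. We therefore obtain a parametrization of the whole moduli space, including the points with unstable underlying bundle.

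\begin{corollary}
Let $M$ be $M_H(r,L)$ or one of the spaces $M(\bnu,(L,\nabla_L))$ of Theorem \ref{dR}. Then there is a surjective morphism $\A^{\dim M+1}\to M$.
\end{corollary}

\end{document}
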